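\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand\eps{\varepsilon}
\newcommand\U{\mathcal{U}}

\title{A short proof of global regularity for the logarithmically supercritical dyadic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short and elementary proof of the theorem of Barbato, Morandin
  and Romito~\cite{BMRdyadic} on global smooth solutions of the dyadic model
  with slightly supercritical dissipation. We exhibit an explicit family of
  equivalent norms on $H^s$, for all of which a small--data estimate holds
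  with the same threshold. Under the divergence condition proposed by
  Tao~\cite{Tao2009}, every initial condition is small in one of these norms.
\end{abstract}

\section{Introduction}

For a dissipative equation with a quadratic non--linearity, global
regularity for small data usually takes a single energy estimate. Large
data are harder, especially when the energy is supercritical. For the
three--dimensional Navier--Stokes equations with dissipation
$(-\Delta)^\alpha$, this happens as soon as $\alpha<5/4$.

Tao~\cite{Tao2009} went slightly below this threshold. He obtained global
smooth solutions when the dissipation has symbol $|\xi|^{5/2}/G(|\xi|)^2$,
with $G$ non--decreasing and $\int_1^\infty dr/(rG(r)^4)=\infty$, and he
conjectured that $G^4$ can be replaced by $G^2$. Barbato, Morandin and
Romito proved the conjecture, first for a dyadic model~\cite{BMRdyadic} and
then for the Navier--Stokes system~\cite{BMRns}.

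Our purpose is to show that the dyadic theorem, Theorem~\ref{thm:main}
below, is a small--data result in a suitable norm. The proof is
self--contained. It also covers the finite--regularity version given
in~\cite{BMRdyadic}, and it does not need the correction to the dissipation
to be monotone.

\subsection{The model}

Fix $\beta>0$ and let $k_n=2^{\beta n}$. Let $(g_n)_{n\geq1}$ be positive
numbers, and let $(\phi_n)_{n\geq1}$ be real numbers with
$|\phi_n|\leq\Phi$ for some $\Phi>0$. The system studied
in~\cite{BMRdyadic} is
\begin{equation}\label{e:main}
  \begin{cases}
    X_n'=\phi_{n-1}k_{n-1}X_{n-1}^2-\phi_nk_nX_nX_{n+1}-\dfrac{k_n}{g_n}X_n,\\
    X_n(0)=x_n,
  \end{cases}
  \qquad t>0,\ n\geq1,
\end{equation}
with the convention $X_0\equiv0$. Tao's conjectured condition becomes
$\sum_n 1/g_n=\infty$.

The case $\phi\equiv1$ is the non--linearity of Katz and
Pavlovi\'c~\cite{KatPav}; see~\cite{CDF} for a survey. In that case
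non--negative solutions are known to stay smooth under much weaker
dissipation~\cite{BMR2011,Zhang}. Those results rely on the sign and the
exact form of the coefficients, and do not cover an arbitrary bounded
$\phi$.

\subsection{The known proofs}

The proof in~\cite{BMRdyadic} constructs a local solution by a fixed point
argument and establishes the energy equality. It then derives a non--linear
two--step recursion for the energy held or dissipated beyond the $n$-th
mode. Four further lemmas extract decay from this recursion. They show that
its solution tends to zero, that it decays geometrically along a specially
built sequence of indices, that these indices are infinitely often at
minimal distance, and finally that the decay is geometric along all indices.
The proof in~\cite{BMRns} is a more elaborate version of the same scheme,
allowing non--local interactions. We know of no other proof.

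The argument below replaces the recursion and its analysis by one
differential inequality. Since the resulting bound is global in time and
holds for the Galerkin approximations, neither a local theory nor the energy
equality is needed.

\subsection{The idea of the proof}

Consider a weighted energy $\sum_n X_n^2/a_n^2$, with $a_n$ decreasing. As
long as it is small, $|X_n|\ll a_n$ for all $n$. The non--linearity
conserves the unweighted energy, so it contributes only through the
\emph{increments} of the weights. If neighbouring weights are comparable,
dissipation prevails provided that
\[
  a_n-a_{n+1}\leq\frac1{g_n}.
\]
To control the $H^s$ norm we need $a_n\lesssim2^{-sn}$ at infinity. To make
a given datum small we need $a_n$ to be large on the first modes. Thus $a_n$
has to descend from an arbitrary height to zero by steps of size at most
$1/g_n$, and this is what $\sum_n1/g_n=\infty$ permits.

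This strategy is modelled on the method of preserved moduli of continuity of
Kiselev, Nazarov and Volberg~\cite{KNV}. The closest antecedent is its
slightly supercritical version, due to Dabkowski, Kiselev, Silvestre and
Vicol~\cite{DKSV}, where a divergent integral guarantees that each datum
obeys some modulus in a preserved family. Our sequences $(a_n)$ are discrete
counterparts of their moduli. We use them as weights in an energy rather
than as pointwise barriers, because a direct barrier argument
for~\eqref{e:main} would require $a_n$ itself to be of order $1/g_n$.
Weights adapted to the datum are also familiar from frequency
envelopes~\cite{Tao2001} and from the $I$-method~\cite{CKSTT}.

\section{Preliminaries}

\subsection{Basic definitions}

We keep the notation of~\cite{BMRdyadic}. The space $W^{s,p}$ consists of
the real sequences $x$ with
$\|x\|_{W^{s,p}}^p:=\sum_{n\geq1}2^{psn}|x_n|^p<\infty$, and
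$H^s:=W^{s,2}$.

\begin{defn}
  By a \emph{solution} we mean a family $X=(X_n)_{n\geq1}$ of
  differentiable functions on $[0,\infty)$ for which each equation
  in~\eqref{e:main} holds.
\end{defn}

We write $\U:=L^3_{\textup{loc}}([0,\infty);W^{\beta/3,3})$. A solution
belongs to $\U$ exactly when
\[
  \sum_{n\geq1}\int_0^tk_n|X_n(u)|^3\,du<\infty\qquad\text{for all }t>0.
\]
Since $\|\cdot\|_{\ell^3}\leq\|\cdot\|_{\ell^2}$, we have
$L^\infty([0,\infty);H^s)\subset\U$ for $s\geq\beta/3$.

Multiplying the $n$-th equation by $X_n$ gives the energy balance
\begin{equation}\label{e:balance}
  \frac12(X_n^2)'=\Pi_{n-1}-\Pi_n-\frac{k_n}{g_n}X_n^2,
  \qquad\text{where}\quad
  \Pi_n:=\phi_nk_nX_n^2X_{n+1},\quad\Pi_0:=0.
\end{equation}

\subsection{Uniqueness}

Uniqueness follows from the classical weak--strong energy argument. For
$\phi\equiv1$, the same cancellation appears for instance
in~\cite[Section~2]{Zhang}.

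\begin{prp}\label{p:unique}
  Let $s>0$ be such that $2^{-sn}g_n\to0$. If $X,Y\in\U$ are solutions with
  the same initial condition and $X\in L^\infty([0,\infty);H^s)$, then
  $X=Y$.
\end{prp}

\begin{proof}
The difference $Z=Y-X$ satisfies
\[
  Z_n'=\phi_{n-1}k_{n-1}(X_{n-1}+Y_{n-1})Z_{n-1}
       -\phi_nk_n(Y_nZ_{n+1}+X_{n+1}Z_n)-\frac{k_n}{g_n}Z_n.
\]
Let $D_N=\sum_{n\leq N}Z_n^2$. In $D_N'$ the terms $Y_nZ_nZ_{n+1}$ with
$n<N$ cancel, leaving
\begin{align*}
  \frac12D_N'
  &=\sum_{n<N}\phi_nk_nX_nZ_nZ_{n+1}
    -\sum_{n\leq N}k_n\Bigl(\phi_nX_{n+1}+\frac1{g_n}\Bigr)Z_n^2
    -\phi_Nk_NY_NZ_NZ_{N+1}\\
  &\leq\sum_{n\leq N}k_n\Bigl(C2^{-sn}-\frac1{g_n}\Bigr)Z_n^2
    +\Phi k_N|Y_NZ_NZ_{N+1}|,
\end{align*}
with $C$ independent of $N$ and $t$. Here we used
$|X_n|\leq2^{-sn}\|X\|_{L^\infty(H^s)}$ and
$2|Z_nZ_{n+1}|\leq Z_n^2+Z_{n+1}^2$. The coefficients
$k_n(C2^{-sn}-1/g_n)$ are negative for large $n$, so they are bounded above
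by some $L\geq0$. Since $D_N(0)=0$, the inequalities of Gronwall and Young
give
\[
  D_N(t)\leq\Phi e^{2Lt}\int_0^t
  \bigl(k_N|Y_N|^3+k_N|Z_N|^3+k_{N+1}|Z_{N+1}|^3\bigr)\,du.
\]
As $Y,Z\in\U$, the right--hand side tends to $0$ when $N\to\infty$. Hence
$Z(t)=0$.
\end{proof}

\section{The main result}

The following is the main theorem of~\cite{BMRdyadic}. There $g$ is also
assumed to be non--decreasing, which we shall not need.

\begin{thm}\label{thm:main}
  Let $k_n/g_n$ be non--decreasing for large $n$, and let
  $\sum_n1/g_n=\infty$. For every $x\in\bigcap_{s>0}H^s$,
  system~\eqref{e:main} has exactly one solution in
  $L^3_{\textup{loc}}([0,\infty);W^{\beta/3,3})$, and this solution belongs
  to $L^\infty([0,\infty);H^s)$ for every $s>0$.
\end{thm}

We shall deduce it from Theorem~\ref{thm:gen}, which deals with one exponent
$s>0$ at a time, under the assumptions
\begin{equation}\label{e:hyp}
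  \sup_{n\geq1}\frac{g_{n+1}}{g_n}<\infty,
  \qquad
  \lim_{n\to\infty}2^{-sn}g_n=0,
  \qquad
  \sum_{n\geq1}\frac1{g_n}=\infty.
\end{equation}

\subsection{The weighted energy}

In this subsection we fix $s>0$ and assume~\eqref{e:hyp}. For $\eps>0$
define the weights
\begin{equation}\label{e:weights}
  a_n=a_n(\eps):=\sum_{j\geq n}\frac1{g_j+\eps2^{sj}},\qquad n\geq1.
\end{equation}
We also introduce two constants, which do not depend on $\eps$:
\[
  K:=\max\Bigl\{2^s,\ \sup_{n\geq1}\frac{g_{n+1}}{g_n}\Bigr\},
  \qquad
  \delta:=\frac1{(1+K)\Phi}.
\]

\begin{lem}\label{l:weights}
  The weights have the following properties.
  \begin{enumerate}[(i)]
    \item $0<a_n-a_{n+1}\leq1/g_n$ and $a_n\leq Ka_{n+1}$.
    \item $a_n\leq C_\eps2^{-sn}$, where $C_\eps:=\eps^{-1}(1-2^{-s})^{-1}$.
    \item If $x\in H^s$, then $\sum_nx_n^2/a_n(\eps)^2\to0$ as $\eps\to0$.
  \end{enumerate}
\end{lem}

\begin{proof}
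The $j$-th term of the series~\eqref{e:weights} is at most $1/g_j$, at most
$K$ times the next term, and at most $\eps^{-1}2^{-sj}$. This gives (i) and
(ii).

For each $n$, monotone convergence gives
$a_n(\eps)\to\sum_{j\geq n}1/g_j=\infty$ as $\eps\to0$. Moreover, for
$\eps\leq1$ we have $1/a_n(\eps)\leq g_n+2^{sn}\leq C2^{sn}$, with $C$
independent of $n$ and $\eps$. So (iii) follows by dominated convergence.
\end{proof}

The \emph{Galerkin system} of order $N$ consists of the first $N$ equations
of~\eqref{e:main}, with $X_n\equiv0$ for $n>N$. It is an ordinary
differential equation with polynomial right--hand side, and we denote its
maximal solution by $X^N$. The next lemma is the small--data estimate.

\begin{lem}\label{l:small}
  If $\sum_nx_n^2/a_n^2<\delta^2$, then for every $N$ the solution $X^N$ is
  global and
  \[
    V(t):=\sum_{n\leq N}\frac{X_n^N(t)^2}{a_n^2}<\delta^2
    \qquad\text{for all }t\geq0.
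  \]
\end{lem}

\begin{proof}
We omit the superscript $N$. Divide~\eqref{e:balance} by $a_n^2$ and sum by
parts. Since $\Pi_0=\Pi_N=0$,
\[
  \frac12V'
  =\sum_{n\leq N}\Bigl(\frac1{a_{n+1}^2}-\frac1{a_n^2}\Bigr)\Pi_n
   -\sum_{n\leq N}\frac{k_nX_n^2}{g_na_n^2}.
\]
By Lemma~\ref{l:weights}(i),
\[
  0<\frac1{a_{n+1}^2}-\frac1{a_n^2}
   =\frac{(a_n-a_{n+1})(a_n+a_{n+1})}{a_n^2a_{n+1}^2}
   \leq\frac{1+K}{g_na_n^2a_{n+1}}.
\]
Also $|X_{n+1}|\leq a_{n+1}\sqrt V$, so that
$|\Pi_n|\leq\Phi k_nX_n^2a_{n+1}\sqrt V$. Therefore
\[
  \frac12V'\leq\Bigl(\frac{\sqrt V}{\delta}-1\Bigr)
  \sum_{n\leq N}\frac{k_nX_n^2}{g_na_n^2}.
\]
Thus $V$ is non--increasing as long as $V\leq\delta^2$. Since
$V(0)<\delta^2$, it never reaches $\delta^2$. In particular $X^N$ stays
bounded, hence it is global.
\end{proof}

\subsection{Global existence and regularity}

It remains to let $N\to\infty$, which is done by the usual compactness
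argument, as in~\cite{Cheskidov}.

\begin{thm}\label{thm:gen}
  Assume~\eqref{e:hyp} for some $s\geq\beta/3$, and let $x\in H^s$.
  Then~\eqref{e:main} has exactly one solution in $\U$, and this solution
  belongs to $L^\infty([0,\infty);H^s)$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:weights}(iii) we can fix $\eps>0$ such that
$\sum_nx_n^2/a_n^2<\delta^2$. Lemma~\ref{l:small} and
Lemma~\ref{l:weights}(ii) then give
\begin{equation}\label{e:bound}
  \|X^N(t)\|_{H^s}\leq C_\eps\delta,\qquad N\geq1,\quad t\geq0.
\end{equation}
Hence, for each $n$, the functions $X_n^N$ are bounded uniformly in $N$ and
$t$, and by the equation so are their derivatives. By the Arzel\`a--Ascoli
theorem and a diagonal argument, there is a subsequence along which every
$X_n^N$ converges locally uniformly to a function $X_n$. Each equation
involves at most three modes, so we can pass to the limit in its integral
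form, and $X$ is a solution. By Fatou's lemma $X$ inherits the
bound~\eqref{e:bound}. Thus $X\in L^\infty([0,\infty);H^s)\subset\U$, and by
Proposition~\ref{p:unique} there is no other solution in $\U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$ we have $g_{n+1}\leq2^\beta g_n$, hence
$g_n=O(2^{\beta n})$ and~\eqref{e:hyp} holds for every $s>\beta$. By
Theorem~\ref{thm:gen} there is exactly one solution in $\U$, a class which
does not depend on $s$. This solution belongs to $L^\infty([0,\infty);H^s)$
for every $s>\beta$, and therefore for every $s>0$.
\end{proof}

\subsection{Additional remarks}

\subsubsection{More general settings}

The finite--regularity theorem of~\cite[Section~3.2]{BMRdyadic} is contained
in Theorem~\ref{thm:gen}. Indeed, its hypotheses include that $s>\beta/3$,
that $2^{-sn}g_n$ is eventually non--increasing, that $g\in H^{-s}$ and that
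$\sum_n1/g_n=\infty$. The last three imply the three conditions
in~\eqref{e:hyp}, in this order.

The proof of Lemma~\ref{l:small} uses the equation only through the
balance~\eqref{e:balance} and the bound
$|\Pi_n|\leq\Phi k_n|X_n|^2|X_{n+1}|$. So the existence part of
Theorem~\ref{thm:gen} holds, with the same proof, for the two variants
in~\cite[Section~3.3.1]{BMRdyadic}. In the first, the $\phi_n$ are uniformly
bounded Lipschitz functions of time and of finitely many modes. The second
is the four--component system derived from~\cite{Tao2016}, with equal
exponents in the non--linear and dissipative terms; there $|X_n|$ is read as
a Euclidean norm.

\subsubsection{An explicit bound}

In the setting of Theorem~\ref{thm:gen}, suppose that $2^{-sn}g_n$ is
non--increasing for all $n\geq1$. Then, for every $m\geq1$,
\begin{equation}\label{e:explicit}
  \sum_{j\leq m}\frac1{g_j}\geq\frac2\delta\|x\|_{H^s}
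  \qquad\Longrightarrow\qquad
  \sup_{t\geq0}\|X(t)\|_{H^s}\leq\frac{\delta}{1-2^{-s}}\,\frac{2^{sm}}{g_m}.
\end{equation}
To see this, take $\eps=2^{-sm}g_m$. For $j\leq m$ we have
$\eps2^{sj}\leq g_j$, so that
$a_1>\frac12\sum_{j\leq m}1/g_j\geq\|x\|_{H^s}/\delta$. The sequence
\[
  2^{sn}a_n=\sum_{i\geq0}\frac{2^{-si}}{2^{-s(n+i)}g_{n+i}+\eps}
\]
is non--decreasing, hence $a_n\geq2^{-sn}a_1$ and
$\sum_nx_n^2/a_n^2\leq\|x\|_{H^s}^2/a_1^2<\delta^2$. So~\eqref{e:bound}
holds with this $\eps$, which proves~\eqref{e:explicit}. For $g_n=n$ and
$s\geq\max\{1,\beta/3\}$, the resulting bound is uniform in time and doubly
exponential in $\|x\|_{H^s}$.

\begin{thebibliography}{99}

\bibitem{BMR2011}
D.~Barbato, F.~Morandin and M.~Romito,
\emph{Smooth solutions for the dyadic model},
Nonlinearity \textbf{24} (2011), 3083--3097.

\bibitem{BMRdyadic}
D.~Barbato, F.~Morandin and M.~Romito,
\emph{Global regularity for a logarithmically supercritical hyperdissipative
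dyadic equation}, arXiv:1403.2852 (2014).

\bibitem{BMRns}
D.~Barbato, F.~Morandin and M.~Romito,
\emph{Global regularity for a slightly supercritical hyperdissipative
Navier--Stokes system}, Anal. PDE \textbf{7} (2014), 2009--2027.

\bibitem{Cheskidov}
A.~Cheskidov,
\emph{Blow-up in finite time for the dyadic model of the Navier--Stokes
equations}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5101--5120.

\bibitem{CDF}
A.~Cheskidov, M.~Dai and S.~Friedlander,
\emph{Dyadic models for fluid equations: a survey},
arXiv:2209.10203 (2022).

\bibitem{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao,
\emph{Almost conservation laws and global rough solutions to a nonlinear
Schr\"odinger equation}, Math. Res. Lett. \textbf{9} (2002), 659--682.

\bibitem{DKSV}
M.~Dabkowski, A.~Kiselev, L.~Silvestre and V.~Vicol,
\emph{Global well-posedness of slightly supercritical active scalar
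equations}, Anal. PDE \textbf{7} (2014), 43--72.

\bibitem{KatPav}
N.~H. Katz and N.~Pavlovi\'c,
\emph{Finite time blow-up for a dyadic model of the Euler equations},
Trans. Amer. Math. Soc. \textbf{357} (2005), 695--708.

\bibitem{KNV}
A.~Kiselev, F.~Nazarov and A.~Volberg,
\emph{Global well-posedness for the critical 2D dissipative
quasi-geostrophic equation}, Invent. Math. \textbf{167} (2007), 445--453.

\bibitem{Tao2001}
T.~Tao,
\emph{Global regularity of wave maps I. Small critical Sobolev norm in high
dimension}, Internat. Math. Res. Notices (2001), no.~6, 299--328.

\bibitem{Tao2009}
T.~Tao,
\emph{Global regularity for a logarithmically supercritical hyperdissipative
Navier--Stokes equation}, Anal. PDE \textbf{2} (2009), 361--366.

\bibitem{Tao2016}
T.~Tao,
\emph{Finite time blowup for an averaged three-dimensional Navier--Stokes
equation}, J. Amer. Math. Soc. \textbf{29} (2016), 601--674.

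\bibitem{Zhang}
Z.~Zhang,
\emph{Sharp regularity thresholds for viscous Katz--Pavlovi\'c dyadic
models}, arXiv:2609.21312 (2026).

\end{thebibliography}

\end{document}
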